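# Hamming balls solve the Faber–Krahn problem on the cube exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samorodnitsky's modified logarithmic Sobolev inequality shows that Hamming balls asymptotically maximize the largest eigenvalue among subsets of $\{0,1\}^n$ of a given size. We remove the error term. For all large $n$ and every radius $r\le n/2-n^{0.99}$, Hamming balls are the exact and only maximizers. Exact optimality was previously known for fixed $r$. We also strengthen the logarithmic Sobolev inequality itself by a relative entropy remainder.

## 1. Introduction

Identify $\{0,1\}^n$ with the subsets of $[n]$. *Level $k$* consists of the sets of size $k$, and $B_r=\{x:|x|\le r\}$. For a real function $f$ on the cube, put
$$\|f\|^2=\sum_x f(x)^2,\qquad Q(f)=2\sum_{\text{edges }xy}f(x)f(y).$$
For a nonempty subset $A$ of the cube, let $\lambda(A)$ be the maximum of $Q(f)$ over unit vectors supported on $A$. This is the largest adjacency eigenvalue of the subgraph induced by $A$. Write
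$$\lambda_r=\lambda(B_r),\qquad \lambda^*(N)=\max_{|A|\le N}\lambda(A).$$
The Faber–Krahn problem of Friedman and Tillich [FT] asks for $\lambda^*(N)$ and the extremal sets. Equivalently, it asks to minimize the fractional edge boundary $|\partial^*A|=2(n-\lambda(A))|A|/2^n$ of [S].

Logarithms are natural, $H$ is the binary entropy function, and $q=1-p$.

### Previous results

The main inequality of Samorodnitsky [S, Theorem 1.2] can be stated as follows. If $f^2$ is a probability distribution with entropy $nH(p)$, where $p\le1/2$, then
$$Q(f)\le 2n\sqrt{pq}.\tag{1}$$
Its main consequence [S, Theorem 1.4] is
$$\lambda^*(N)\le 2n\sqrt{pq}\qquad\text{when }N=e^{nH(p)}.\tag{2}$$
Balls attain this up to $o(n)$ [FT]. Polyanskiy and Samorodnitsky [PS] and Yu and Wu [YW] extended these inequalities to other exponents, entropies and product spaces.

Bollobás, Lee and Letzter [BLL] stated their belief that balls are maximizers for most radii sufficiently smaller than $n/2$. They proved this for each **fixed** $r$ and $n\ge n_0(r)$.

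Avni and Samorodnitsky [AS] showed that $(n-\lambda_r)/2$ is the first root of the Krawtchouk polynomial $K_{r+1}$. They deduced that balls attain (2) up to $O(n^{1/2}r^{-1/6})$. They also extended the asymptotic optimality of balls for $n-\lambda(A)$ to sets whose density tends to zero arbitrarily slowly.

To my knowledge these are the best previous results. For radii linear in $n$, they leave a gap of order $n^{1/3}$ and do not identify the extremal sets.

### New results

**Theorem 1.** *There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all integers $0\le r\le n/2-n^{0.99}$. If $1\le|A|\le|B_r|$, then*
$$\lambda(A)\le\lambda(B_r),$$
*with equality if and only if $A$ is a Hamming ball of radius $r$.*

Some restriction on $r$ is necessary: at size $2^{n-1}$ a subcube beats the ball, as noted in [S]. The exponent $0.99$ has not been optimized.

For sizes between those of consecutive balls we obtain the following.

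**Corollary 2.** *Fix $\delta>0$. Let $n$ be large, $(\log n)^{50}\le r\le(1/2-\delta)n$, and $|B_r|\le N\le|B_{r+1}|$. Then*
$$\lambda^*(N)=\lambda_r+O\big(\sqrt{n/r}\big),$$
*and the bound (2) exceeds $\lambda^*(N)$ by $\Theta_\delta(n^{1/2}r^{-1/6})$.*

For linear radii, this determines $\lambda^*(N)$ up to an additive constant.

Let $\mu_p(x)=p^{|x|}q^{n-|x|}$. Inequality (1) is an equality for $f^2=\mu_p$, so its right side cannot be replaced by a smaller function of $p$. It does admit a remainder term. For $0<p<1/2$, put
$$d=q-p,\qquad\theta=\log\frac qp,\qquad\omega=\sqrt{pq},\qquad g_p=\frac{q}{\log(1/(2p))}-\frac{p}{\log(2q)}.$$
Call $f$ *decreasing* if $f(y)\le f(x)$ whenever $x\subseteq y$.

**Theorem 3.** *Let $0<p<1/2$. Then $\kappa_p:=(g_p-d/\theta)/\omega$ is positive. If $f^2$ is a probability distribution with entropy $nH(p)$, there is a decreasing rearrangement $f_*$ of the values of $|f|$ such that*
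$$Q(f)\le 2n\sqrt{pq}-\kappa_p\,D(f_*^2\,\|\,\mu_p),$$
*where $D$ is relative entropy. If $f$ is nonnegative and decreasing, one may take $f_*=f$.*

### Method

After compression, $A$ is a down-set. A random maximal chain stays in $A$ up to a random level $R$. Along that chain, $A$ looks like a ball of radius $R$, and $|A|=\mathbb E|B_R|$.

A function can gain by concentrating on chains with large $R$, but it must then vary within levels, which costs energy. The usual logarithmic Sobolev inequality for $\mu_p$ balances the gain against the cost exactly to first order, leaving no room for errors. For down-sets its constant can be strictly improved, and this margin absorbs every error term.

The compressions are those of [BLL], and random chains go back to Lubell's proof of Sperner's theorem. Ground-state representations, IMS localization and the nodal domain argument in Section 6 are standard devices of spectral theory. The forms we need are proved below.

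Throughout, $c,C>0$ and implied constants are absolute unless indicated otherwise.

## 2. Balls and compressions

Put $b_k=\sqrt{(k+1)(n-k)}$, so that $b_{-1}=0$. The Perron vector of $B_S$ is radial. Hence $\lambda_S$ is the top eigenvalue of the symmetric tridiagonal matrix on $\{0,\dots,S\}$ with zero diagonal and off-diagonal entries $b_0,\dots,b_{S-1}$. In particular, $\lambda_S\le2\sqrt{Sn}$.

Let $\psi$ be the positive unit eigenvector of this matrix, and let $t_k=\psi_{k+1}/\psi_k$. Both depend on $S$. For $u$ supported on $\{0,\dots,S\}$, expanding the squares gives
$$\lambda_S\|u\|^2-2\sum_kb_ku_ku_{k+1}=\sum_{k<S}b_kt_k\Big(u_k-\frac{u_{k+1}}{t_k}\Big)^2.\tag{3}$$

For $r<n$, let $\varphi$ be the unit Perron vector of $B_r$, extended by zero to the cube. Let $\varphi_k$ be its value on level $k$. The eigenvalue equation reads
$$(n-k)(\varphi_k-\varphi_{k+1})=k(\varphi_{k-1}-\varphi_k)+(n-\lambda_r)\varphi_k\qquad(0\le k\le r).$$
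Since $\lambda_r<n$, induction gives $\varphi_0>\dots>\varphi_r>0$.

Call $A$ *compressed* if it is a down-set and is closed under replacing an element of a member by a smaller element outside that member.

**Lemma 4.** *(i) Every $f\ge0$ has a decreasing rearrangement $f_*$ with compressed support and $Q(f_*)\ge Q(f)$.*

*(ii) If, for this rearrangement, $f_*=\varphi$ and $Q(f_*)=Q(f)$, then $f$ is a translate of $\varphi$.*

*Proof.* Let $\tau$ be either the flip of coordinate $i$, with $\mathcal H=\{x:i\notin x\}$, or the transposition of coordinates $i<j$, with $\mathcal H=\{x:i\in x,\ j\notin x\}$. In both cases $\mathcal H$ is a subcube. Define $f^\tau$ by putting the larger of $f(x),f(\tau x)$ at $x$ and the smaller at $\tau x$, for each $x\in\mathcal H$.

Write $\Delta=f-f\circ\tau$. Pairing each edge with its image under $\tau$ gives
$$Q(f^\tau)-Q(f)=\sum_{\text{edges }xy\text{ in }\mathcal H}\big(|\Delta(x)\Delta(y)|-\Delta(x)\Delta(y)\big)\ge0.\tag{4}$$
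Each operation that changes $f$ decreases $\sum_xf(x)\sum_{i\in x}i$. So finitely many operations lead to a function $f_*$ fixed by all of them. This proves (i).

For (ii), work backwards through the operations. Suppose that $f^\tau$ is the translate of $\varphi$ centered at $z$, and that equality holds in (4). If $\tau z=z$, then $\Delta=0$ and $f=f^\tau$.

Otherwise $z\in\mathcal H$, and every point of $\mathcal H$ is strictly closer to $z$ than to $\tau z$. Thus $\{x\in\mathcal H:\Delta(x)\ne0\}$ is the ball of radius $r$ about $z$ in $\mathcal H$, which is connected. By (4), $\Delta$ has constant sign there. Hence $f=f^\tau$ or $f=f^\tau\circ\tau$, and both are translates of $\varphi$. ∎

## 3. A logarithmic Sobolev inequality for decreasing weights

Define
$$\mathcal E_p(f)=\sum_{\text{edges }x\subset y}\big(\sqrt p\,f(x)-\sqrt q\,f(y)\big)^2.$$
Direct expansion gives
$$\mathcal E_p(f)=\sum_x\big(2pqn+d(|x|-pn)\big)f(x)^2-\omega Q(f),\tag{5}$$
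$$-\log\mu_p(x)=nH(p)+\theta(|x|-pn).\tag{6}$$

**Lemma 5.** *Let $w\ge0$ be decreasing with $\sum_xw(x)\le1$, and let $0<g\le g_p$. Every $f$ supported on the support of $w$ satisfies*
$$g\sum_xf(x)^2\log\frac{w(x)}{\mu_p(x)}\le\mathcal E_p(f).\tag{7}$$
*Moreover,*
$$g_p\ge\frac d\theta\big(1+c\min(d^2,1/\theta)\big).\tag{8}$$

Without monotonicity, the best constant in (7) is $d/\theta$. That is the biased logarithmic Sobolev inequality of Higuchi–Yoshida and Diaconis–Saloff-Coste (see [DS]).

*Proof.* The function
$$\gamma(y)=\frac1{\log y}-\frac1{y-1}=\int_0^1\!\!\int_0^1t\,(1+u(y-1))^{t-1}\,du\,dt$$
is smooth on $(0,\infty)$, with $\gamma''>0$. For $0<s<1$, put $\ell_1=\log(s/p)$, $\ell_0=\log((1-s)/q)$ and
$$G(s)=\frac q{\ell_1}+\frac p{\ell_0}=q\,\gamma\Big(\frac sp\Big)+p\,\gamma\Big(\frac{1-s}q\Big).$$
The last expression defines $G$ at $s=p$ and shows that $G$ is strictly convex. We have $G(q)=d/\theta$, $G'(q)=0$ and $G(1/2)=g_p$. Therefore $G(s)\ge g_p>d/\theta$ for $s\le1/2$.

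For $p$ bounded away from zero, $G''$ is bounded below on $[1/2,q]$, so $g_p-d/\theta\ge cd^2$. As $p\to0$, we have $g_p\theta/d=1+(\log2)/\theta+O(\theta^{-2})$. Together with $\theta\ge2d$, these facts give (8).

Next we claim that, for $0<s\le1/2$ and real $a,b$,
$$g(\ell_0a^2+\ell_1b^2)\le(\sqrt p\,a-\sqrt q\,b)^2.\tag{9}$$
This is trivial if $s=p$. Otherwise $\ell_0\ell_1<0$. The right side minus the left side is then a quadratic form with a positive diagonal entry and determinant $-g\ell_0\ell_1(G(s)-g)\ge0$. This proves (9).

To prove (7), we may normalize $w$ and, by approximation, assume that it is positive. Then
$$\log\frac{w(x)}{\mu_p(x)}=\sum_i\log\frac{w(x_i\mid x_1,\dots,x_{i-1})}{p^{x_i}q^{1-x_i}}.$$
Since $w$ is decreasing, $s=w(x_i=1\mid x_1,\dots,x_{i-1})$ is at most $1/2$. It has the same value at both ends of an edge in direction $i$. Apply (9) on each edge and sum. ∎

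*Proof of Theorem 3.* Positivity of $\kappa_p$ follows from (8). By Lemma 4 and $Q(f)\le Q(|f|)$, it suffices to treat a decreasing $f\ge0$. By (6),
$$D:=D(f^2\|\mu_p)=\theta\sum_x(|x|-pn)f(x)^2.$$
Taking $w=f^2$ in (7) and using (5) gives $g_pD\le2pqn+(d/\theta)D-\omega Q(f)$, as required. ∎

## 4. Random chains

Take a uniformly random ordering of $[n]$, and let $X_k$ be the set of its first $k$ elements. The sequence $(X_k)$ is a Markov chain. Given $f$, put $u_k=\binom nk^{1/2}f(X_k)$. Counting vertices and edges gives
$$\mathbb Eu_k^2=\sum_{|x|=k}f(x)^2,\qquad Q(f)=2\,\mathbb E\sum_kb_ku_ku_{k+1}.\tag{10}$$

For a function $h$ on level $k$, which we identify with the random variable $h(X_k)$, define
$$\mathcal D(h)=\frac1{2(n+1)}\sum_\tau\mathbb E\big(h(\tau X_k)-h(X_k)\big)^2.$$
The sum is over all transpositions of coordinates. Exactly $k(n-k)$ of them move a given $k$-set.

Two conditionally independent copies of $X_k$ given $X_{k+1}$ differ with probability $k/(k+1)$. Given $X_{k-1}$, they differ with probability $(n-k)/(n-k+1)$. In either case, when they differ they form a uniform pair of $k$-sets at distance two. Hence
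$$\mathbb E\operatorname{Var}(h\mid X_{k+1})=\frac{n+1}{b_k^2}\mathcal D(h),\qquad
\mathbb E\operatorname{Var}(h\mid X_{k-1})=\frac{n+1}{b_{k-1}^2}\mathcal D(h).\tag{11}$$

Let $1\le r<n/2$ and $p=r/n$. Let $M\sim\operatorname{Bin}(n,p)$ be independent of the chain, so that $X_M$ has law $\mu_p$. The next lemma passes from a single level to the product measure with no loss in the energy constant.

**Lemma 6.** *Let $h$ be a function on level $k$, where $|k-r|\le\sqrt r$. Put $F(z)=\mathbb E[h(X_k)\mid X_{|z|}=z]$. Then*
$$\mathcal E_p(F\sqrt{\mu_p})\le\mathcal D(h),\qquad\mathbb E\big(h(X_k)-F(X_M)\big)^2\le Cr^{-1/2}\mathcal D(h).$$

*Proof.* Write $F_m=F(X_m)$. The map $h\mapsto F_m$ is an $L^2$ contraction that commutes with coordinate permutations. Thus $\mathcal D(F_m)\le\mathcal D(h)$.

By the Markov property, $F_{m+1}=\mathbb E[F_m\mid X_{m+1}]$ for $m\ge k$, and $F_m=\mathbb E[F_{m+1}\mid X_m]$ for $m<k$. In both cases (11) gives
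$$\big|\mathbb EF_m^2-\mathbb EF_{m+1}^2\big|=\mathbb E(F_m-F_{m+1})^2\le\frac{n+1}{(m+1)(n-m)}\mathcal D(h).\tag{12}$$
Since $\mathbb E(M+1)^{-1}\le1/(p(n+1))$, it follows that
$$\mathcal E_p(F\sqrt{\mu_p})=p\sum_{m<n}\mathbb P(M=m)(n-m)\,\mathbb E(F_m-F_{m+1})^2\le\mathcal D(h).$$

The fraction in (12) equals $\frac1{m+1}+\frac1{n-m}$. Also $\mathbb E(h-F_m)^2=\mathbb EF_k^2-\mathbb EF_m^2$. Telescoping therefore gives
$$\mathbb E(h-F_m)^2\le|m-k|\Big(\frac1{k+1}+\frac1{m+1}+\frac1{n-k+1}+\frac1{n-m+1}\Big)\mathcal D(h).$$
Average over $m=M$ and apply Cauchy–Schwarz. Here $\mathbb E(M-k)^2\le2r$, while $\mathbb E(M+1)^{-2}$ and $\mathbb E(n-M+1)^{-2}$ are at most $2/r^2$. This gives the second bound. ∎

## 5. Large radii

**Proposition 7.** *Let $n$ be sufficiently large and $(\log n)^{50}\le r\le n/2-n^{0.99}$. Let $A$ be a nonempty down-set with $|A|\le|B_r|$ that omits a fraction $\varepsilon$ of level $r$. Then*
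$$\lambda(A)\le\lambda_r-\varepsilon\sqrt n/r.$$

Set $p=r/n$. The hypotheses give $d\ge r^{-0.01}$ and $2d\le\theta\le r^{0.02}$. Define
$$\sigma=r^{-0.025},\quad\eta=r^{-0.04},\quad W=\lceil r^{0.1}\rceil,\quad T=\lceil r^{0.4}\rceil,\quad\zeta=\frac{\varepsilon}{\sqrt r},\quad g=\frac d{(1-\sigma)\theta}.$$
By (8), $g\le g_p$ for large $n$. We also have
$$\eta=o(\sigma d),\qquad g\theta\ge(1+\sigma)d,\qquad g\ge r^{-0.03}.\tag{13}$$

Rescale by putting $\beta_k=\omega b_k$ and $\Lambda_S=\omega\lambda_S$. Since $\omega\le\sqrt{r/n}$, it suffices to prove
$$\omega Q(f)\le(\Lambda_r-\zeta)\|f\|^2\qquad\text{for all }f\text{ supported on }A.\tag{14}$$

### 5.1 One-dimensional estimates

The sequence $\beta_k$ is concave, and $b_k^2-b_{k-1}^2=n-2k$. Consequently, for $|k-r|\le2\sqrt r$,
$$\beta_k=rq\,(1+O(r^{-1/2})),\qquad2(\beta_k-\beta_{k-1})=d(1+O(\eta)).\tag{15}$$
By concavity, $\beta_k-\beta_{k-1}\ge d/3$ for all $0\le k\le r+2\sqrt r$.

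Let $|S-r|\le3T$, and let $u$ be supported on $\{0,\dots,S\}$. Define
$$\begin{aligned}\Gamma_S(u)&=2\beta_S\|u\|^2-2\sum_k\beta_ku_ku_{k+1}\\&=\sum_{k\le S}\beta_k(u_k-u_{k+1})^2+\sum_{k\le S}(2\beta_S-\beta_k-\beta_{k-1})u_k^2.\end{aligned}$$
If $\|u\|=1$, then
$$\sum_k(S-k)u_k^2\le\frac{3\Gamma_S(u)}d,\qquad u_k^2\le C\sqrt{\Gamma_S(u)/r}\quad\text{for }k\ge r-\sqrt r.\tag{16}$$
The second bound follows by applying Cauchy–Schwarz to $u_k^2=\sum_{i\ge k}(u_i-u_{i+1})(u_i+u_{i+1})$.

**Lemma 8.** *For $|S-r|\le3T$:*

*(a) $c(d^2r)^{1/3}\le2\beta_S-\Lambda_S\le Cr^{1/3}$.*

*(b) $\Lambda_S-\Lambda_r=d(S-r)(1+O(\eta))$.*

*(c) The ratios in (3) satisfy $t_k\ge1-2/(S-k+1)$ for $r-\sqrt r\le k<S$.*

*(d) $\log(|B_S|/|B_r|)=\theta(S-r)(1+O(\eta))$.*

*Proof.* (a) The number $E=2\beta_S-\Lambda_S=\Gamma_S(\psi)$ is the minimum of $\Gamma_S$ on unit vectors. A tent function on the last $\ell=\lceil r^{1/3}\rceil$ sites gives $E\le C(r/\ell^2+\ell)\le Cr^{1/3}$.

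By (16), at least half the mass of $\psi^2$ lies on sites with $S-k\le6E/d=o(\sqrt r)$. The second bound in (16) then gives $1\le C(1+E/d)\sqrt{E/r}$. This implies the lower bound.

(b) We estimate each increment $\Lambda_S-\Lambda_{S-1}$. Shift the Perron vector for $S-1$ up by one site. Since $\beta_{k+1}/\beta_k$ is decreasing, this test vector gives $\Lambda_S\ge(\beta_{S-1}/\beta_{S-2})\Lambda_{S-1}$. By (a) and (15), the increment is at least $d(1-O(\eta))$.

Shifting the Perron vector $\psi$ for $S$ down by one site gives
$$\Lambda_S-\Lambda_{S-1}\le2\sum_{k<S}(\beta_k-\beta_{k-1})\psi_k\psi_{k+1}.$$
The terms with $k\ge r-\sqrt r$ contribute at most $d(1+O(\eta))$.

For the other terms, $\beta_k-\beta_{k-1}$ is at most $C$ if $k\ge r/2$, and is always at most $\beta_0\le\sqrt r$. In both cases it is at most $C(S-k-1)/\sqrt r$. By (16) and (a), these terms contribute $O(r^{-1/6}/d)=o(\eta d)$.

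(c) Put $\psi_{S+1}=0$, $\Phi_{-1}=0$ and $\Phi_k=\beta_k(\psi_k-\psi_{k+1})$. The eigenvalue equation gives
$$\Phi_k-\Phi_{k-1}=(\beta_k+\beta_{k-1}-\Lambda_S)\psi_k.$$
The coefficient on the right increases with $k$. If $\Phi_k\le0$, then $t_k\ge1$. If $\Phi_k>0$, then $\Phi_i\ge\Phi_k$ for $k\le i\le S$, and so
$$\psi_k=\sum_{i=k}^S\Phi_i/\beta_i\ge(S-k+1)\Phi_k/\beta_S.$$
Since $\beta_S\le2\beta_k$, we get $1-t_k=\Phi_k/(\beta_k\psi_k)\le2/(S-k+1)$.

(d) The ratio $\binom n{i+1}/\binom ni$ decreases with $i$, and equals $e^{\theta+O(T/r)}$ for $|i-r|\le4T$. Hence $|B_{k+1}|\ge e^{\theta-O(T/r)}|B_k|$ for all $k\le r+3T$.

For $|k-r|\le3T$, this gives $|B_{k-W}|\le e^{-dW}|B_k|$. Therefore
$$|B_{k+1}|=|B_{k-W}|+\sum_{i=k-W}^k\binom n{i+1}\le\big(e^{-dW}+e^{\theta+O(T/r)}\big)|B_k|.$$
Both $T/r$ and $e^{-dW}$ are $o(\eta\theta)$, which proves (d). ∎

### 5.2 Proof of Proposition 7

**Step 1: remove the high levels.** Let $\alpha_k$ equal $0$ for $k\le r+T$, equal $\pi/2$ for $k\ge r+2T$, and be linear in between. Put
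$$f_1(x)=f(x)\cos\alpha_{|x|},\qquad f_2(x)=f(x)\sin\alpha_{|x|}.$$
In $Q(f)-Q(f_1)-Q(f_2)$, an edge between levels $k$ and $k+1$ carries the factor $1-\cos(\alpha_{k+1}-\alpha_k)$. This factor is $O(T^{-2})$, and it vanishes unless $r+T\le k<r+2T$. By (10) and (15),
$$\omega Q(f)\le\omega Q(f_1)+\omega Q(f_2)+C_0r^{0.2}\sum_{|x|\ge r+T}\big(f_1(x)^2+f_2(x)^2\big)\tag{17}$$
for an absolute constant $C_0$.

Apply Lemma 5 to $f_2$ with $w=\mathbf 1_A/|A|$. Since $|A|\le|B_r|\le e^{nH(p)}$, equation (6) gives $\log(w/\mu_p)\ge\theta(|x|-r)$ on $A$. By (5) and (13),
$$\omega Q(f_2)\le(2pqn-\sigma dT)\|f_2\|^2.$$
Here $2pqn\le2\beta_r\le\Lambda_r+Cr^{1/3}$, while $\sigma dT\ge r^{0.365}$. So the terms of (17) involving $f_2$ total at most $(\Lambda_r-\zeta)\|f_2\|^2$.

It remains to show that
$$Z:=\omega Q(f_1)+C_0r^{0.2}\sum_{|x|\ge r+T}f_1(x)^2-(\Lambda_r-\zeta)\|f_1\|^2\le0.$$

**Step 2: compare each chain with a ball.** Let $A_1=A\cap B_{r+2T}$, and put
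$$R=\max\{k:X_k\in A_1\},\qquad u_k=\binom nk^{1/2}f_1(X_k).$$
Since $A_1$ is a down-set, $X_k\in A_1$ if and only if $k\le R$. Thus
$$\mathbb E|B_R|=|A_1|\le|B_r|,\qquad\mathbb P(R<r)=\varepsilon.\tag{18}$$

Define the random integers
$$j=\max(R-r,-W),\qquad S=r+j+\lfloor\eta\max(j,0)\rfloor.$$
Then $S\ge R$ and $|S-r|\le3T$. Put
$$e(u)=\Lambda_S\|u\|^2-2\sum_k\beta_ku_ku_{k+1}\ge0,\qquad a=\Lambda_S-\Lambda_r+\zeta+C_0r^{0.2}\mathbf 1_{j\ge T}.$$
By (10),
$$Z\le\mathbb E\big[a\|u\|^2-e(u)\big].\tag{19}$$

Lemma 8(b), together with $r^{0.2}\le\eta dT$, gives $a=dj+O(\eta d|j|)+\zeta$. In particular, $|a|\le CT$. Fix an absolute constant $K$ large enough that
$$a+8\eta|a|\le V:=d(j+K\eta|j|)+2\zeta.\tag{20}$$

We will use only the levels in the deterministic set
$$I=\{k:r-\sqrt r\le k\le r-2W\}\cup\{k:r+W\le k\le r+2T\}.$$
We claim that on every chain,
$$a\|u\|^2-\eta\,e(u)\le(a+\eta|a|)\sum_{k\in I}u_k^2.\tag{21}$$
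Normalize $\|u\|=1$. The claim is immediate if $a\le0$, or if $a>0$ and $e(u)\ge a/\eta$.

In the remaining case, Lemma 8(a) gives $\Gamma_S(u)\le Cr^{1/3}+a/\eta\le Cr^{0.44}$. By (16),
$$\sum_{k\notin I}u_k^2\le\frac{Cr^{0.44}}{d\sqrt r}+CWr^{-0.28}=o(\eta).$$
This proves (21).

**Step 3: extract the energy within each level.** Suppose that $k\in I$ and $k\le R$. If $k\le r-2W$, then $S-k\ge W$. If $k\ge r+W$, then $S-k\ge\lfloor\eta W\rfloor$. In both cases $S-k\ge1/\eta$, so $t_k\ge1-2\eta$ by Lemma 8(c).

Put $Y_k=u_{k+1}/t_k$ if $X_{k+1}\in A_1$, and $Y_k=0$ otherwise. For $k>R$, both $u_k$ and $Y_k$ vanish. So (3) gives
$$e(u)\ge(1-2\eta)\sum_{k\in I}\beta_k(u_k-Y_k)^2.$$

The key point is that $Y_k$ is a function of $(X_{k+1},\dots,X_n)$. Indeed, when $X_{k+1}\in A_1$, these sets determine $R$, and hence $S$ and $t_k$. By the Markov property,
$$\mathbb E(u_k-Y_k)^2\ge\mathbb E\operatorname{Var}(u_k\mid X_{k+1}).$$
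For $k\in I$ we have $\beta_k(n+1)/b_k^2=1+O(r^{-1/2})$. Thus (11) yields
$$\mathbb E\,e(u)\ge(1-3\eta)\sum_{k\in I}\mathcal D(u_k).$$
Combine this with (19) and (21). With $a'=(a+\eta|a|)/(1-5\eta)$, we obtain
$$Z\le(1-5\eta)\sum_{k\in I}\Big(\mathbb E[a'u_k^2]-(1+\eta)\mathcal D(u_k)\Big).\tag{22}$$

**Step 4: use the size constraint.** We show that
$$\mathbb E\exp(V/g)\le1.\tag{23}$$
Let $y=\log(|B_{r+j}|/|B_r|)$. By Lemma 8(d), $y=\theta j(1+O(\eta))$, so
$$(V-2\zeta)/g\le(1-\sigma)y+C\eta|y|.$$

Consider $\chi(y)=\log(\sigma+(1-\sigma)e^y)-(1-\sigma)y$. This function is convex, with $\chi(0)=\chi'(0)=0$ and $\chi''\ge c\sigma$ on $[-1,1]$. Hence $\chi(y)\ge c\sigma\min(y^2,|y|)$.

If $j\ne0$, then $|y|\ge d$, so $\chi(y)\ge c\sigma d|y|$. Since $\eta=o(\sigma d)$, it follows that
$$\exp\big((V-2\zeta)/g\big)\le\big(\sigma+(1-\sigma)e^y\big)e^{-c\sigma d^2}\le\sigma+(1-\sigma)e^y-c\sigma^2d^2.$$
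Moreover, $e^y\le|B_R|/|B_r|+e^{-dW}$, where the last term is needed only if $R<r-W$. That term is $o(\sigma^2d^2)$. Therefore, in all cases including $j=0$,
$$\exp\big((V-2\zeta)/g\big)\le\sigma+(1-\sigma)\frac{|B_R|}{|B_r|}-c\sigma^2d^2\,\mathbf 1_{R\ne r}.$$
By (18), the expectation is at most $1-c\sigma^2d^2\varepsilon$. Now (23) follows from $2\zeta/g\le2\varepsilon r^{-0.47}$ and $\sigma^2d^2\ge r^{-0.07}$.

**Step 5: construct a decreasing weight.** Put
$$v(z)=\mathbb E[V\mid X_{|z|}=z],\qquad w=\mu_p\exp(v/g).$$
By Jensen's inequality and (23), $\sum_zw(z)\le1$. We claim that $w$ is decreasing.

Let $i\notin z$, and take a uniform ordering whose chain passes through $z$. Delete $i$ and reinsert it in a uniformly chosen one of the first $|z|+1$ positions. The new chain $X'$ is uniform among the chains through $z\cup\{i\}$, and $X_k\subseteq X'_{k+1}$ for all $k<n$. Since $A_1$ is a down-set, $R(X')\le R(X)+1$.

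As a function of $R$, the variable $V$ is nondecreasing, with increments at most $d(1+K\eta)\le g\theta$ by (13). Hence $v(z\cup\{i\})\le v(z)+g\theta$. Since $\mu_p(z\cup\{i\})=e^{-\theta}\mu_p(z)$, the claim follows.

**Step 6: conclude.** Fix $k\in I$, and let $F$ be the extension of $u_k$ given by Lemma 6. Apply Lemma 5 to $F\sqrt{\mu_p}$ with the weight from Step 5. This gives
$$\mathbb E[VF(X_M)^2]=\sum_z\mu_p(z)v(z)F(z)^2\le\mathcal E_p(F\sqrt{\mu_p})\le\mathcal D(u_k).$$

For real $s,t$ we have $|s^2-t^2|\le\eta t^2+(1+1/\eta)(s-t)^2$. Also, $a'+\eta|a'|\le V$ by (20), and $|a'|\le CT$. Using Lemma 6 again,
$$\mathbb E[a'u_k^2]\le\mathbb E[VF(X_M)^2]+\frac{CT}\eta\,\mathbb E\big(u_k-F(X_M)\big)^2\le(1+Cr^{-0.06})\,\mathcal D(u_k).$$
Since $r^{-0.06}=o(\eta)$, every summand in (22) is nonpositive. Thus $Z\le0$, which proves (14) and Proposition 7. ∎

## 6. Small radii

In this section $1\le r\le(\log n)^{50}$ and $n$ is large. Note that $|B_r|=(1+o(1))\binom nr$. We first exclude sets far from the ball.

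**Lemma 9.** *Suppose that $A$ is nonempty and compressed, $|A|\le|B_r|$, and $A$ has at most $0.9\binom nr$ members on level $r$. Then $\lambda(A)\le\lambda_r-n^{1/3}$.*

*Proof.* Since $A$ is a down-set with $|A|\le(n+1)^r$, its members have size at most $s=\lceil r\log_2(n+1)\rceil$.

We will choose an integer $L=n^{o(1)}$. Put $m=\lfloor n/(L+1)\rfloor$. Split the last $Lm$ coordinates into $L$ consecutive blocks of size $m$. The remaining initial block $J$ satisfies $m\le|J|\le2n/L$. Let $A'=\{x\in A:x\cap J=\emptyset\}$.

The edges of $A$ with directions in $J$ form disjoint subgraphs of radius-$s$ balls in dimension $|J|$. The other edges form disjoint subgraphs of copies of $A'$. Therefore
$$\lambda(A)\le\lambda(A')+C\sqrt{sn/L}.\tag{24}$$

**Case 1: $r\le(\log n)^{1/3}$.** Take $L=\lceil\exp\sqrt{\log n}\,\rceil$. If $A'$ contained an $(r+1)$-set, then $A$ would contain every $(r+1)$-subset of $J$. This is impossible, because $\binom m{r+1}\ge n^{r+1-o(1)}>|B_r|$. Thus $A'\subseteq B_r$.

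Let $f$ be a unit vector supported on $A'$. Take $u$ as in (10), and take $\psi$ for $S=r$. Put
$$h_k=u_k/\psi_k,\qquad\Delta=\sum_{k<r}\|h_k-h_{k+1}\|_{L^2}.$$
The variable $h_0$ is constant, while $h_r=0$ with probability at least $0.1$. Hence $|h_0|\le\sqrt{10}\,\Delta$, and $\|h_k\|_{L^2}\le5\Delta$ for all $k$. Since $\sum_k\psi_k^2\,\mathbb Eh_k^2=1$, we get $\Delta\ge1/5$.

We have $b_k\ge\sqrt n$ and $\lambda_r\le2\sqrt{rn}$. By the eigenvalue equation, consecutive entries of $\psi$ differ by a factor of at most $2\sqrt r$. So $\min_k\psi_k^2\ge(4r)^{-r}/(r+1)$. By (3), (10) and Cauchy–Schwarz,
$$\lambda_r-Q(f)=\sum_{k<r}b_k\psi_k\psi_{k+1}\,\mathbb E(h_k-h_{k+1})^2\ge\frac{\sqrt n\,(4r)^{-r}}{25r(r+1)}=\sqrt n\,L^{-o(1)}.$$
The error term in (24) is $\sqrt n\,L^{-1/2+o(1)}$, so the lemma follows in this case.

**Case 2: $r>(\log n)^{1/3}$.** Take $L=s^4$. We transfer the problem to dimension $n'=L^2$. Proposition 7 applies to $(n',r)$, because $\log n'=O(\log\log n)$ and $r\le n'/4$.

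The *type* of a set is the vector $(a_1,\dots,a_L)$ of its intersection sizes with the $L$ blocks. For $h\in\{L,m\}$, consider a cube with $L$ blocks of size $h$. Let $A^{(h)}$ consist of all its sets whose type occurs in $A'$. This is a down-set, and $A'\subseteq A^{(m)}$.

Because $A$ is compressed, subtracting $m$ from every element of a member of $A^{(m)}$ gives a member of $A$. So each level of $A^{(m)}$ is no larger than the same level of $A$.

Put $\xi=L/m=(n'/n)(1+O(1/L))$. Since $\binom La\le\xi^a\binom ma$, level $k$ of $A^{(L)}$ has at most $\xi^k$ times as many members as level $k$ of $A$. Also $\xi^r\binom nr=(1+o(1))\binom{n'}r$. Hence the number of members of $A^{(L)}$ of size at least $r$ is at most
$$0.9\,\xi^r\binom nr+\xi^{r+1}|B_r|=(0.9+o(1))\binom{n'}r.$$
Thus Proposition 7 applies to $A^{(L)}$ with $\varepsilon\ge1/20$.

The ratio $\lambda_r/\sqrt n$ is nondecreasing in the dimension, because each matrix entry $b_k/\sqrt n$ is. We conclude that
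$$\lambda(A^{(L)})\le L\Big(\frac{\lambda_r}{\sqrt n}-\frac1{20r}\Big).$$

By symmetry, $\lambda(A^{(h)})$ is the top eigenvalue of a matrix indexed by types. The entry joining a type to the type obtained by increasing $a_i$ by one is $\sqrt{(a_i+1)(h-a_i)}$. Comparing entries gives
$$\lambda(A')\le\lambda(A^{(m)})\le\sqrt{\frac m{L-s}}\;\lambda(A^{(L)})\le(1+O(s/L))\Big(\lambda_r-\frac{\sqrt n}{20r}\Big).$$
By (24), $\lambda(A)\le\lambda_r-\sqrt n/(20r)+O(\sqrt n\,s^{-3/2})$. Since $s\ge r$ and $s\to\infty$, the lemma follows. ∎

**Proposition 10.** *If $A$ is nonempty and compressed, $|A|\le|B_r|$ and $A\ne B_r$, then $\lambda(A)<\lambda_r$.*

*Proof.* Suppose that $\lambda(A)\ge\lambda_r$. Put $B=B_r$ and $U=A\cup B$. Lemma 9 gives $|U|\le(1.1+o(1))\binom nr$.

Let $\mathbf M$ be the adjacency matrix of the connected graph $U$, and let $\nu$ be its second largest eigenvalue. An eigenvector $v$ for $\nu$ takes both signs. Choose its sign so that its positive part $v_+$ has support of size at most $|U|/2<0.9\binom nr$. Then
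$$Q(v_+)\ge\langle v_+,\mathbf Mv\rangle=\nu\|v_+\|^2.$$
Lemmas 4 and 9 therefore give $\nu\le\lambda_r-n^{1/3}$.

Let $f$ be the Perron vector of $A$. It is linearly independent of $\varphi$, because $B\setminus A\ne\emptyset$. Choose a nonzero $h=af+b\varphi$ orthogonal to the top eigenvector of $\mathbf M$.

The vector $\rho=(\mathbf M-\lambda_r)\varphi$ is supported on $A\setminus B$, and its entries lie in $[0,(r+1)\varphi_r]$. We have $|A\setminus B|\le|B\setminus A|$, and $h=b\varphi$ on $B\setminus A$. Thus
$$|b|\,\|\rho\|\le(r+1)|b|\,\varphi_r\sqrt{|B\setminus A|}\le(r+1)\|h\|.$$
Using $\langle f,(\mathbf M-\lambda_r)f\rangle\ge0$ and $\langle\varphi,\rho\rangle=0$, we obtain
$$-n^{1/3}\|h\|^2\ge\langle h,(\mathbf M-\lambda_r)h\rangle\ge2b\langle h,\rho\rangle\ge-2(r+1)\|h\|^2.$$
This contradicts $r\le(\log n)^{50}$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* The case $r=0$ is trivial, so let $r\ge1$. A down-set other than $B_r$, of size at most $|B_r|$, omits a point of level $r$. By Propositions 7 and 10, $B_r$ is therefore the only compressed set of size at most $|B_r|$ whose largest eigenvalue is at least $\lambda_r$.

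Now let $A$ be any set with $|A|\le|B_r|$ and $\lambda(A)\ge\lambda_r$. Take a unit vector $f\ge0$ supported on $A$ with $Q(f)=\lambda(A)$. Its rearrangement $f_*$ from Lemma 4 must have support $B_r$. Hence
$$\lambda_r\le Q(f)\le Q(f_*)\le\lambda_r.$$
So $\lambda(A)=\lambda_r$, and $f_*=\varphi$ by the Perron–Frobenius theorem. By Lemma 4(ii), the support of $f$ is a ball of radius $r$. Since $|A|\le|B_r|$, that ball equals $A$. ∎

*Proof of Corollary 2.* Theorem 1 gives $\lambda_r\le\lambda^*(N)\le\lambda_{r+1}$. Since $1/\omega=\Theta(\sqrt{n/r})$, parts (b) and (a) of Lemma 8 give
$$\lambda_{r+1}-\lambda_r=O\big(\sqrt{n/r}\big),\qquad\lambda_r=2\sqrt{r(n-r)}-\Theta_\delta(n^{1/2}r^{-1/6}).$$
Finally, $\log N=nH(r/n)+O(\log n)$. So the right side of (2) equals $2\sqrt{r(n-r)}+O_\delta(\sqrt{n/r}\,\log n)$, and this last error is $o(n^{1/2}r^{-1/6})$. ∎
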